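\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{{\hfill $\Box$ \bigskip}}

\title{\Large\bf A short proof of the scale invariant boundary Harnack principle at infinity for Feller processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, under fewer assumptions, of the approximate factorization of harmonic functions at infinity due to Kim, Song and Vondra\v{c}ek, and hence of their uniform and scale invariant boundary Harnack principle. The proof requires no regularization of harmonic measure, no representation theorem for harmonic functions and no iteration.
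\end{abstract}

\noindent {\bf AMS 2020 Mathematics Subject Classification}: Primary 60J45; Secondary 31C05, 60J50, 60J76.

\noindent {\bf Keywords and phrases:} Boundary Harnack principle, harmonic functions, Green function, duality, Feller process

\section{Introduction}\label{s:intro}

A boundary Harnack principle (BHP) compares two non-negative harmonic functions near a part of the boundary on which both vanish. It says that their quotient varies there by at most a constant factor. For the Laplacian in Lipschitz domains the result goes back to \cite{anc, dah, wu}.

The theory for jump processes began with \cite{Bogdan97}, which treats isotropic stable processes in Lipschitz domains. The restriction on the domain was relaxed in \cite{SW99} and removed in \cite{BKK08}, where one constant serves for all open sets. Bogdan, Kumagai and Kwa\'snicki \cite{BKuK} went on to Feller processes in duality on metric measure spaces. The core of their work is a local supremum estimate, which bounds the value of a subharmonic function by an integral of that function. To prove it, they regularize the harmonic measure by killing the process at a singular rate built from a cutoff function.

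A BHP at infinity was obtained for stable processes in \cite{Kwa}, and for a class of subordinate Brownian motions in \cite{KSV14}. Kim, Song and Vondra\v{c}ek \cite{KSV} adapted the regularization of \cite{BKuK} to complements of balls. They proved an approximate factorization of harmonic functions at infinity, with a constant independent of both the open set and the scale.

Two other methods have since appeared for finite boundary points. Cao and Chen \cite{CC} prove a uniform BHP without duality by the box method. They assume jump and exit time estimates around every point and at all small scales, which are not available in the setting of \cite{KSV}. Chen and Wang \cite{CW1} establish a representation of regular harmonic functions in terms of Green functions. In \cite{CW2} they combine it with two-sided Green function estimates, derived from exit estimates for the process and its dual, and obtain a non-scale-invariant BHP.

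The purpose of this paper is to give a simpler proof of the main theorem of \cite{KSV}. We first prove the supremum estimate for Green potentials, where it follows from one application of Dynkin's formula to the dual process. We then pass to a harmonic function $u$ by averaging over the last $1/n$ units of time before the exit. This produces explicit Green potentials lying below $u$, whose lower limit accounts for all of $u$ except the contribution of long jumps. These two steps, Lemma \ref{l:green} and Proposition \ref{p:sup}, replace the whole regularization procedure.

The closest earlier work is \cite{CW2}, where the idea of treating the Green function first, by means of the dual process, already appears. Compared with that argument, we need only an upper bound for the Green function, and the identity \eqref{e:average} takes the place of the representation theorem. The averaging device is borrowed from Chung's construction of the equilibrium measure from last exit times \cite{Chung}. The passage from the supremum estimate to the factorization follows \cite{BKK08, BKuK, KSV}, and we include its proof. Apart from the standard facts recalled next, the paper is self-contained.

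The setting is that of \cite{BKuK, KSV}. Let $(\X,d)$ be an unbounded metric space whose closed bounded sets are compact, and let $m$ be a $\sigma$-finite measure on $\X$ with full support. Let $X=(X_t,\P_x)$ be a Markov process on $\X$ satisfying the following three assumptions. A hat marks objects belonging to the dual process.

\smallskip
\noindent
{\bf A}: $X$ and $\wh X$ are conservative Hunt processes in strong duality with respect to $m$. Both semigroups have the Feller and the strong Feller property, and semi-polar sets are polar.

\smallskip
Write $\sA$ and $\wh\sA$ for the generators in $C_0(\X)$. For a compact set $K$ and an open set $U\supset K$, let $\dom(K,U)$ consist of the functions $f$ in the domains of both generators such that $\ind_K\le f\le \ind_U$.

\smallskip
\noindent
{\bf B}: Each of the sets $\dom(K,U)$ is nonempty.

\smallskip
\noindent
{\bf C}: The L\'evy kernels of $X$ and $\wh X$ are $j(x,y)m(dy)$ and $\wh j(x,y)m(dy)$, with $j(x,y)=\wh j(y,x)>0$ for $x\ne y$.

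\smallskip
We use the following standard consequences, together with their duals; see \cite{BG} and \cite[Section 2]{BKuK}. Let $U$ be open and let $\tau_U:=\inf\{t>0: X_t\notin U\}$. The Green function $G_U(x,y)=\wh G_U(y,x)$ increases with $U$ and satisfies
$$
G_Uf(x):=\int_U G_U(x,y)f(y)\,m(dy)=\E_x\int_0^{\tau_U}f(X_t)\,dt,\qquad x\in U,\ f\ge 0 .
$$
We set $G_U=0$ off $U\times U$. If $W\subset U$ is open, the strong Markov property of $\wh X$ takes the form
\begin{equation}\label{e:hunt}
G_U(x,y)=\wh\E_y\big[G_U(x,\wh X_{\wh\tau_W})\big],\qquad y\in W,\ x\in U\setminus\ol W .
\end{equation}
If $F$ is a Borel set and $h\ge0$ vanishes on $U\cup F$, the L\'evy system formula for the function $\ind_F(y)h(z)$ gives, for $x\in U$,
\begin{equation}\label{e:levy}
\E_x\big[h(X_{\tau_U});\,X_{\tau_U-}\in F\big]=\int_F G_U(x,y)\int_\X j(y,z)h(z)\,m(dz)\,m(dy).
\end{equation}
For $f$ in the domain of $\sA$ we have Dynkin's formula
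\begin{equation}\label{e:dynkin}
\E_x f(X_{\tau_U\wedge t})=f(x)+\E_x\int_0^{\tau_U\wedge t}\sA f(X_s)\,ds ,\qquad t>0,
\end{equation}
and
\begin{equation}\label{e:offsupp}
\sA f(x)=\int_\X j(x,z)f(z)\,m(dz),\qquad x\notin \operatorname{supp} f .
\end{equation}
Finally, let $U^{\rm reg}:=\{x\in\partial U:\P_x(\tau_U=0)=1\}$. The set $\partial U\setminus U^{\rm reg}$ is semi-polar, hence polar and $m$-null.

The Poisson kernel of $U$ is
$$
P_U(x,z):=\int_U G_U(x,y)j(y,z)\,m(dy),\qquad x\in U,\ z\notin U .
$$

Section \ref{s:main} contains the remaining assumptions and the main theorem, and Section \ref{s:proofs} contains the proof.

Notation: We fix $z_0\in\X$ and write $|x|:=d(z_0,x)$, $B_s:=\{|x|<s\}$ and $A(s,t):=\{s<|x|<t\}$. The closure of $B_s$ is $\ol B_s$. The letter $c$ denotes a positive finite constant that may change from line to line, and $f\asymp g$ means $c^{-1}g\le f\le cg$. Functions are assumed measurable, and $h(X_\tau):=0$ on $\{\tau=\infty\}$.

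\section{Additional assumptions and main result}\label{s:main}

Assume that $V(r):=m(B_r)$ is finite and that
\begin{equation}\label{e:doubling}
V(2r)\le cV(r),\qquad r>0 .
\end{equation}
Let $\Phi:(0,\infty)\to(0,\infty)$ be non-decreasing and let $r_0>0$. The next four conditions are the parts that we need of the conditions with the same names in \cite{KSV}. Each is required for all $\theta\in(1,2)$ and all $r\ge r_0$, with $c$ depending on $\theta$ but not on $r$. The first three are also required for $\theta=2$.

\smallskip
\noindent
{\bf B2-a}: There is $f\in\dom(\ol B_r,B_{\theta r})$ with $-\wh\sA f\le c/\Phi(r)$ on $\X$.

\smallskip
\noindent
{\bf B2-b}: There is $g\in\dom(\{|y|\le r\},B_{\theta r})$ with
$$
\sA g(y)\le cV(r)j(y,z_0),\qquad y\in A(r,(\theta+1)r).
$$

\noindent
{\bf C2}: If $|z|<r$ and $|y|\ge\theta r$, then $c^{-1}j(y,z_0)\le j(y,z)\le c\,j(y,z_0)$.

\smallskip
\noindent
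{\bf D2}: If $x\in A(2r,4r)$ and $y\in B_{\theta r}\setminus\ol B_r$, then $G_{\ol B_r^c}(x,y)\le c\,\Phi(r)/V(r)$.

\smallskip
A function $u:\X\to[0,\infty)$ is called regular harmonic in an open set $D$ if $u(x)=\E_x u(X_{\tau_D})$ for all $x\in D$.

\begin{thm}\label{t:main}
Assume {\bf A}, {\bf B}, {\bf C}, \eqref{e:doubling}, {\bf B2-a}, {\bf B2-b}, {\bf C2} and {\bf D2}. For each $a\in(1,2)$ there is $C_1=C_1(z_0,a)>1$ with the following property. Let $r\ge r_0$, let $D\subset\ol B_r^c$ be open, and let $u\ge0$ be regular harmonic in $D$ and vanish on $\ol B_r^c\cap(\ol D^c\cup D^{\rm reg})$. Then for all $x\in D\cap\ol B_{8r}^c$,
\begin{equation}\label{e:main}
C_1^{-1}P_D(x,z_0)\int_{B_{2ar}}u\,dm\le u(x)\le C_1P_D(x,z_0)\int_{B_{2ar}}u\,dm .
\end{equation}
\end{thm}

Taking $a=3/2$ and $C_2=C_1^4$, we obtain the BHP.

\begin{corollary}[Boundary Harnack Principle at Infinity]
Under the same assumptions there is $C_2=C_2(z_0)>1$ such that, whenever $r$ and $D$ are as in Theorem \ref{t:main} and $u,v$ both satisfy its hypotheses,
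$$
u(x)v(y)\le C_2\,u(y)v(x),\qquad x,y\in D\cap\ol B_{8r}^c .
$$
\end{corollary}

\begin{remark}{\rm
Theorem \ref{t:main} contains \cite[Theorem 2.1]{KSV}, since the conclusion is the same and each of our hypotheses follows from those made there. In \cite{KSV} the four conditions above are imposed on both $X$ and $\wh X$, and {\bf B2-b} is imposed on every cutoff function instead of one. The following assumptions of \cite{KSV} are not used here: reverse doubling of $V$, doubling of $\Phi$, the lower bound for $j$ in terms of $1/(V\Phi)$, and the requirement that the boundary of $\{f>0\}$ be $m$-null for cutoff functions $f$.
}\end{remark}

\section{Proofs}\label{s:proofs}

Fix $a$, $r$, $D$ and $u$ as in Theorem \ref{t:main}. Constants may depend on the process, $z_0$, $r_0$ and $a$, but not on $r$, $D$ or $u$. Replacing $u$ by $u\ind_{D\cup\ol B_r}$ changes it only on a subset of the polar, $m$-null set $\partial D\setminus D^{\rm reg}$. We may therefore assume that
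\begin{equation}\label{e:vanish}
u=0\quad\text{outside } D\cup\ol B_r .
\end{equation}
Put
$$
k(y):=j(y,z_0),\qquad p:=G_D\big(k\ind_{B_{5r/4}^c}\big),\qquad S:=D\cap A(2r,4r).
$$
Thus $P_U(x,z_0)=G_Uk(x)$. We begin with the long jumps towards $z_0$.

\begin{lemma}\label{l:jump}
Let $\theta\in(1,2]$ and $s\ge r_0$. Let $U$ be open and let $h\ge0$ vanish on $U\cup B_s^c$. Then, with constants depending only on $\theta$,
$$
\E_x\big[h(X_{\tau_U});\,|X_{\tau_U-}|\ge\theta s\big]\asymp G_U\big(k\ind_{B_{\theta s}^c}\big)(x)\int h\,dm,\qquad x\in U .
$$
\end{lemma}

\pf
Take $F=B_{\theta s}^c$ in \eqref{e:levy} and use {\bf C2}.
\qed

With $U=D$, $s=9r/8$ and $\theta=10/9$, the lemma shows that for $h\ge0$ vanishing outside $\ol B_r$,
\begin{equation}\label{e:long}
\E_x\big[h(X_{\tau_D});\,X_{\tau_D-}\notin B_{5r/4}\big]\asymp p(x)\int h\,dm,\qquad x\in D .
\end{equation}
For $h=\ind_{B_r}$ the left side is at most $1$, so
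\begin{equation}\label{e:p}
p\le c/V(r).
\end{equation}

The next lemma is the supremum estimate for Green potentials.

\begin{lemma}\label{l:green}
If $h\ge0$ vanishes outside $D\cap B_{5r/4}$, then
$$
G_Dh(x)\le\frac{c}{V(r)}\int_{B_{2r}}G_Dh\,dm,\qquad x\in S .
$$
\end{lemma}

\pf
Fix $x\in S$ and $y\in D\cap B_{5r/4}$. Let $W:=D\cap B_{3r/2}$ and $\sigma:=\wh\tau_W$. By {\bf B2-a} and the monotonicity of $\Phi$, there is $f\in\dom(\ol B_{5r/4},B_{3r/2})$ with $-\wh\sA f\le c/\Phi(r)$. We have $f(y)=1$, and $f=0$ on $D\setminus W$. Hence \eqref{e:dynkin} for $\wh X$ gives
$$
\wh\P_y\big(\sigma\le t,\ \wh X_\sigma\in D\big)\le 1-\wh\E_yf(\wh X_{\sigma\wedge t})\le\frac{c}{\Phi(r)}\,\wh\E_y\sigma .
$$
The function $G_D(x,\cdot)$ vanishes off $D$, and by {\bf D2} it is at most $c\Phi(r)/V(r)$ on $B_{7r/4}$. Letting $t\to\infty$, we get
$$
\wh\E_y\big[G_D(x,\wh X_\sigma);\,\wh X_\sigma\in B_{7r/4}\big]\le\frac{c}{V(r)}\,\wh\E_y\sigma .
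$$
The set $B_{7r/4}^c$ is disjoint from $\ol W$. By the dual of \eqref{e:levy} with $F=\ol W$, followed by {\bf C2} and \eqref{e:p},
\begin{align*}
&\wh\E_y\big[G_D(x,\wh X_\sigma);\,\wh X_\sigma\notin B_{7r/4}\big]\\
&\qquad=\int_W\wh G_W(y,z)\int_{B_{7r/4}^c}G_D(x,w)j(w,z)\,m(dw)\,m(dz)\\
&\qquad\le c\,p(x)\,\wh\E_y\sigma\le\frac{c}{V(r)}\,\wh\E_y\sigma .
\end{align*}
Add the two estimates and use \eqref{e:hunt}. Since $\wh X$ stays in $D\cap B_{2r}$ before time $\sigma$,
$$
G_D(x,y)\le\frac{c}{V(r)}\,\wh\E_y\sigma\le\frac{c}{V(r)}\,\wh G_D\ind_{B_{2r}}(y)=\frac{c}{V(r)}\int_{B_{2r}}G_D(z,y)\,m(dz).
$$
It remains to integrate against $h(y)\,m(dy)$.
\qed

We now transfer this estimate to $u$.

\begin{prop}\label{p:sup}
For every $x\in S$,
$$
u(x)\le\frac{c}{V(r)}\int_{B_{2r}}u\,dm .
$$
\end{prop}

\pf
Write $\tau=\tau_D$ and $B=B_{5r/4}$. Define
$$
h_n(y):=n\,\E_y\big[u(X_\tau);\,\tau\le1/n\big]\quad\text{for } y\in D\cap B,
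$$
and $h_n:=0$ elsewhere. For $z\in D$, the Markov property and Fubini's theorem give
\begin{align}
G_Dh_n(z)&=n\int_0^\infty\E_z\big[\ind_B(X_t)\,u(X_\tau);\,t<\tau\le t+1/n\big]\,dt\nonumber\\
&=\E_z\Big[u(X_\tau)\cdot n\int_{(\tau-1/n)^+}^{\tau}\ind_B(X_t)\,dt\Big].\label{e:average}
\end{align}
The factor multiplying $u(X_\tau)$ is at most $1$, so $G_Dh_n\le u$. Because $B$ is open and $\tau>0$, this factor equals $1$ for all large $n$ on the event $\{\tau<\infty,\ X_{\tau-}\in B\}$. Fatou's lemma and Lemma \ref{l:green} therefore yield
$$
\E_x\big[u(X_\tau);\,X_{\tau-}\in B\big]\le\liminf_{n\to\infty}G_Dh_n(x)\le\frac{c}{V(r)}\int_{B_{2r}}u\,dm .
$$
By \eqref{e:vanish}, $u(X_\tau)=(u\ind_{\ol B_r})(X_\tau)$. So \eqref{e:long} and \eqref{e:p} give
$$
\E_x\big[u(X_\tau);\,X_{\tau-}\notin B\big]\le\frac{c}{V(r)}\int_{\ol B_r}u\,dm .
$$
The two left sides add up to $u(x)$.
\qed

To move from the shell $S$ to distant points, we stop the process on leaving
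$$
O:=\{y\in D:\ |y|>(a+2)r\}.
$$
Note that $2r<2ar<(a+2)r<4r$. The following argument is that of \cite[Lemma 3.7 and Proposition 3.8]{KSV}.

\begin{lemma}\label{l:far}
Let $h\ge0$ vanish outside $D\cup\ol B_r$, and let $x\in D$ with $|x|\ge8r$. Then
\begin{align*}
c^{-1}P_O(x,z_0)\int_{B_{2ar}}h\,dm&\le\E_xh(X_{\tau_O})\\
&\le c\,P_O(x,z_0)\Big(\int_{B_{2ar}}h\,dm+V(r)\sup_S h\Big),
\end{align*}
where the supremum over the empty set is $0$.
\end{lemma}

\pf
On $\{\tau_O<\infty\}$ we have $|X_{\tau_O-}|\ge(a+2)r$. Lemma \ref{l:jump} with $s=2ar$ and $\theta=(a+2)/(2a)$ thus gives
$$
\E_x\big[h(X_{\tau_O});\,X_{\tau_O}\in B_{2ar}\big]\asymp P_O(x,z_0)\int_{B_{2ar}}h\,dm .
$$
Any other exit point at which $h\neq0$ belongs to $(D\setminus O)\setminus B_{2ar}\subset S$. It is therefore enough to prove that
\begin{equation}\label{e:hitS}
\P_x(X_{\tau_O}\in S)\le cV(r)P_O(x,z_0).
\end{equation}

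Let $g\in\dom(\{|y|\le4r\},B_{8r})$ be given by {\bf B2-b}. We claim that $\sA g\le cV(r)k$ on $O$. For $|y|\le4r$ the function $g$ attains its maximum at $y$, so $\sA g(y)\le0$. For $4r<|y|<12r$ the claim follows from {\bf B2-b} and \eqref{e:doubling}. For $|y|\ge12r$ it follows from \eqref{e:offsupp}, {\bf C2} and \eqref{e:doubling}. Since $g(x)=0$ and $g=1$ on $S$, \eqref{e:dynkin} gives
$$
\P_x(\tau_O\le t,\ X_{\tau_O}\in S)\le\E_xg(X_{\tau_O\wedge t})\le cV(r)\,G_Ok(x).
$$
Letting $t\to\infty$ proves \eqref{e:hitS}.
\qed

The last lemma will let us replace $P_O$ by $P_D$. For $r\ge2r_0$ it is immediate, as in \cite[Proposition 3.1]{KSV}. The rest of its proof is needed only for $r_0\le r<2r_0$, where {\bf C2} cannot be used at radius $r/2$.

\begin{lemma}\label{l:poisson}
We have $\displaystyle\int_{B_{4r}}G_Dk\,dm+V(r)\sup_SG_Dk\le c$.
\end{lemma}

\pf
If $r\ge2r_0$, apply Lemma \ref{l:jump} with $U=D$, $s=r/2$, $\theta=2$ and $h=\ind_{B_{r/2}}$. This gives $G_Dk\le c/V(r/2)$, and the claim follows from \eqref{e:doubling}.

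Let $r<2r_0$ and write $G_Dk=p+v$, where $v:=G_D(k\ind_{D\cap B_{5r/4}})$. By \eqref{e:p}, \eqref{e:doubling} and Lemma \ref{l:green}, it suffices to bound
$$
\int_{B_{4r}}v\,dm=\int_{D\cap B_{5r/4}}k\cdot\wh G_D\ind_{B_{4r}}\,dm\le\sup_D\wh G_D\ind_{B_{8r_0}}\cdot\int_Kk\,dm ,
$$
where $K:=\{r_0\le|y|\le3r_0\}$. Choose $f\in\dom(K,\{|y|>r_0/2\})$. The dual of \eqref{e:offsupp} shows that $\int_Kk\,dm\le\wh\sA f(z_0)<\infty$.

To bound the supremum, let
$$
\eta(y):=\wh\E_y\int_0^\infty e^{-s}\ind_{B_{r_0}}(\wh X_s)\,ds .
$$
This function is continuous by the strong Feller property. It is also strictly positive. Indeed, if $\eta(y)=0$, then by right continuity $\wh X$ started at $y$ never visits $B_{r_0}$, which contradicts the L\'evy system formula because $\wh j>0$. Hence $\eta\ge\varepsilon$ on $B_{8r_0}$ for some $\varepsilon>0$ independent of $r$ and $D$. Since $D\cap B_{r_0}=\emptyset$, for $y\in D$ we get
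\begin{align*}
\varepsilon\,\wh G_D\ind_{B_{8r_0}}(y)\le\wh G_D\eta(y)
&=\wh\E_y\int_0^{\wh\tau_D}\!\!\int_t^\infty e^{t-s}\ind_{B_{r_0}}(\wh X_s)\,ds\,dt\\
&\le\wh\E_y\Big[\int_0^{\wh\tau_D}e^{t-\wh\tau_D}\,dt;\ \wh\tau_D<\infty\Big]\le1 .
\end{align*}
This proves the lemma.
\qed

\noindent
{\bf Proof of Theorem \ref{t:main}.}
Let $x\in D\cap\ol B_{8r}^c$, so that $|x|\ge8r$ and $x\in O$. By the strong Markov property,
$$
u(x)=\E_xu(X_{\tau_O}),\qquad P_D(x,z_0)=P_O(x,z_0)+\E_x\big[G_Dk(X_{\tau_O})\big].
$$
Lemma \ref{l:far} with $h=u$, together with Proposition \ref{p:sup}, gives
$$
u(x)\asymp P_O(x,z_0)\int_{B_{2ar}}u\,dm .
$$
Lemma \ref{l:far} with $h=G_Dk$, together with Lemma \ref{l:poisson}, gives
$$
P_O(x,z_0)\le P_D(x,z_0)\le c\,P_O(x,z_0).
$$
The last two displays prove \eqref{e:main}.
\qed

\end{document}
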